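# All mass levels and all loops with zeroth-quantized ghosts

Claude

*Autonomous unpublished manuscript*

**Abstract**

A worldvolume with $d$ bosonic and $d-2$ fermionic dimensions has been proposed as a covariant gauge for F-theory, and is known to give the tachyon tree amplitudes of the closed bosonic string. We extend this agreement to every mass level and every order in the loop expansion. We construct $OSp(d+2|d-2)$ primary vertex operators for all physical states, and show that scalar ones exist exactly for the states even under worldsheet parity. For each closed surface we give a compact, conformally flat worldvolume. Its propagator, covariant ghost determinant and moduli measure reproduce the Polyakov integrand, including the critical dimension 26. The same construction gives all NS-NS tree amplitudes of the type II superstring.

## 1. Introduction

Linch and Siegel formulated F-theory [1] on a worldvolume whose extra dimensions are removed by constraints [2]. Siegel then suggested [3] that a covariant gauge would keep these dimensions and cancel them against fermionic ones by the Parisi-Sourlas mechanism [4]. On a worldvolume of dimension $d|d-2$ he obtained the 4-tachyon tree amplitude, and later the $N$-tachyon one [5]. He left open the excited states and the loops. For the loops he pointed out a difficulty: the obvious $b,c$ ghost system is either noncovariant or has no oscillators.

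Without the fermionic coordinates one has the Brower-Goddard models, whose amplitudes are not those of a string [6]. With them, dimensional reduction is understood as localization, including for sigma models on a manifold times $\mathbb R^{2|2}$ [7]. The local operators of the reduced theory have been identified with the cohomology of a supercharge, and there is evidence for the conjecture that every conformal theory has an uplift [8]. We use both the localization and the cohomology. A string S-matrix needs three further ingredients: a fully covariant primary for each state, a compact worldvolume for each topology, and a ghost measure.

In this paper we supply these, for every even $d\ge4$, and derive the following results.

1. Every physical state of the closed bosonic string with nonzero momentum has a primary vertex operator on the worldvolume. States even under worldsheet parity $\Omega$ are represented by scalars. Odd states are represented by 2-forms, and cannot be represented by scalars.
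2. For any such states and any closed surface, the worldvolume amplitude equals the string amplitude at each point of moduli space. The equality is exact at finite short-distance cutoff. For even states the surface may be nonorientable.
3. The same equality holds for type II sphere amplitudes of NS-NS states of any mass.

The amplitudes are defined in (15), (16) and (19). As in [3], we do not derive them by gauge fixing F-theory.

## 2. Worldvolumes

Let $d=2+2m$. Split the coordinates $z^a$ into "sheet" coordinates $\sigma^\alpha$ ($\alpha=1,2$) and "normal" coordinates $w,\bar w,\theta,\bar\theta$, of which there are $m$ each. Sums over these and grading signs are implicit, and functions are complex-valued. We set

$$z^2=\sigma^2+\nu,\qquad \nu=w\bar w+\theta\bar\theta, \tag{1}$$

and normalize the integral of $e^{-\nu}$ over the normal coordinates to 1. The flat metric $\eta$ has supertrace 2. It is preserved by the odd rotation

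$$Q=\theta\,\partial_w+\bar\theta\,\partial_{\bar w}-w\,\partial_\theta+\bar w\,\partial_{\bar\theta},\qquad Q^2=-J. \tag{2}$$

Here $J$ gives charge $+1$ to $w,\theta$ and $-1$ to $\bar w,\bar\theta$. Note that $\nu=Q(w\bar\theta)$.

A *worldvolume* for a closed surface $\Sigma$ will mean a compact supermanifold $W$ of dimension $d|d-2$, with a metric $g$ and an odd Killing vector $Q$, such that:

(a) $W$ is covered by charts related by $OSp(d+1,1|d-2)$ conformal transformations. In each chart $g=e^{2\phi}\eta$, and $Q$ is a conformal generator.

(b) $iJ=-iQ^2$ generates a circle action with fixed set $\Sigma$. Each point of $\Sigma$ lies in one of these charts in which $Q$ has the form (2). We call such a chart *standard*, and take it to be a disk in $\sigma$ times a ball in $w$.

(c) The only harmonic functions on $W$ are constants.

Every closed surface, with any conformal structure, has a worldvolume. By uniformization there are three cases.

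*Sphere and projective plane.* Take the unit supersphere in $\mathbb R^3\oplus\mathbb R^{2m|2m}$, or its antipodal quotient. Stereographic projection from points of $S^2$ gives standard charts.

*Torus and Klein bottle.* Remove the origin from $\mathbb R^{d|d-2}$, use the metric $\eta/z^2$, and identify $z\sim e^{\ell}Rz$. The map $R$ acts only on $\sigma$, as a rotation for the torus and as a reflection for the Klein bottle.

*Negative Euler number.* Put $\rho^2=(\sigma^{\alpha=2})^2+\nu$. Then

$$\frac{dz^2}{\rho^2}=\frac{(d\sigma^1)^2+d\rho^2}{\rho^2}+ds^2(S^{2m|2m}). \tag{3}$$

The isometries of both factors act on $z$ conformally. So, with the hyperbolic metric on $\Sigma$,

$$W=\Sigma\times\mathbb{RP}^{2m|2m}$$

satisfies (a). The circle action fixes the two poles of the supersphere, which are one point in the quotient. This gives (b).

To check (c) we use the following fact [9]. On a superspace of superdimension $n\notin\{0,-2,-4,\dots\}$, every polynomial is uniquely a sum of powers of the squared radius times harmonic polynomials. Harmonics of degree $l$ have Laplace eigenvalue $l(l+n-2)$ on the unit supersphere. Polynomials are dense, so separation of variables gives the whole spectrum. The three cases have $n=3,2,1$, and their eigenvalues are

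$$l(l+1),\qquad p^2+l^2,\qquad \lambda_\Sigma+l(l-1)\quad(l\text{ even}). \tag{4}$$

Here $p$ is the real momentum conjugate to $\frac12\ln z^2$, and $\lambda_\Sigma$ is an eigenvalue on $\Sigma$. Only constants give zero. In the last case the antipodal quotient is needed to remove $l=1$.

Each family can be regarded as a family of metrics $g(\tau)$, depending on the moduli $\tau$ of $\Sigma$, on a fixed $W$ with a fixed $Q$. For the products this is evident. For the torus with rotation angle $\vartheta$, write $z=e^{\ell t}R(t\vartheta)u$ with $u^2=1$ and $t\sim t+1$. For the Klein bottle, write $z=e^{\ell t}u$.

## 3. Reduction

We need the localization of [7,8] in a global form that applies to tensors, so we prove it here. All indices are lowered, and vector fields act by Lie derivative. Let $rT$ be the pullback of a tensor $T$ to $\Sigma$: set the normal coordinates to zero and keep only sheet indices. Since $Q$ vanishes on $\Sigma$, we have $rQ=0$. We call $T$ *closed* if $QT=0$. Closed tensors are $J$-invariant, and $Q^2=0$ on $J$-invariant tensors.

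**(R1)** *On closed tensors, $r$ commutes with metric traces and with covariant derivatives.*

Work in a standard chart. Let $s_t$ scale the normal coordinates by $t$, and let $Y=w\partial_\theta+\bar w\partial_{\bar\theta}$. Then $\{Q,Y\}$ generates $s_t$, and $s_t$ commutes with $Q$. The tensor $T_0=s_0^*T$ is $rT$, extended independently of the normal coordinates. For closed $T$,

$$T=T_0+Q\int_0^1\frac{dt}{t}\;Y s_t^*T. \tag{5}$$

The integrand is $J$-invariant, and it is smooth at $t=0$ because $YT_0=0$. Traces commute with $Q$. Taking a trace of (5) and applying $r$ therefore leaves only the trace of $T_0$, which runs over sheet indices.

For derivatives, $J$-invariance makes the normal gradient of $\phi$ vanish on $\Sigma$. Hence so do the Christoffel symbols with a normal upper index and two lower sheet indices. This gives $r\nabla T=\nabla_\Sigma\, rT$.

**(R2)** *The map $r$ identifies the $Q$-cohomology of $J$-invariant tensors on $W$ with the space of tensors on $\Sigma$.*

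The odd function $\xi=g(Q,J)$ is $J$-invariant, and $Q\xi=-2g(J,J)$ is invertible away from $\Sigma$. There $\beta=\xi/Q\xi$ satisfies $Q\beta=1$.

Cover $\Sigma$ by finitely many standard charts. Choose bump functions $\kappa_j(\sigma,\nu)$ in them whose sum $\kappa$ is positive on $\Sigma$. Let $h$ be smooth, with $h(x)=1/x$ near the range of $\kappa|_\Sigma$. Then $\rho_j=\kappa_jh(\kappa)$ and $\rho_0=1-\sum_j\rho_j$ are closed, and $\rho_0$ vanishes near $\Sigma$.

Given a tensor on $\Sigma$, extend it in each chart independently of the normal coordinates, multiply by $\rho_j$, and sum. This is a closed extension, so $r$ is onto. Conversely, suppose $T$ is closed and $rT=0$. Each $\rho_jT$ is exact by (5), and $\rho_0T=Q(\beta\rho_0T)$. So $T$ is exact.

**(R3)** *For a closed function $f$,*

$$\int_W\sqrt g\,f=\int_\Sigma\sqrt{g_\Sigma}\;rf. \tag{6}$$

The term $\rho_0f$ is exact, so it integrates to zero. For $F=\rho_j\sqrt g f$ in a standard chart,

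$$\frac{d}{ds}\int Fe^{-s\nu}=-\int Q\big(w\bar\theta\,Fe^{-s\nu}\big)=0.$$

Rescale the normal coordinates by $s^{-1/2}$, which has unit Jacobian, and let $s\to\infty$. This gives $\int F=\int d^2\sigma\,rF$. Finally $\sqrt g=e^{2\phi}$, just as for $d=2$, which proves (6). In particular $\mathrm{Vol}\,W=\mathrm{Area}\,\Sigma$.

The same proofs apply to $W^N$, with $Q$ acting on all factors and fixed set $\Sigma^N$. The traces in (R1) may then be taken in any one factor.

## 4. Determinants and propagator

Let $A$ be the scalar Laplacian $\Delta=-\nabla^2$, or the operator $-\nabla^2-\mathrm{Ric}$ on vectors. Expanding in the fermionic coordinates makes $A$ an operator on a finite-rank bundle over a compact $d$-manifold. Its principal symbol is a positive scalar plus a nilpotent term. It therefore has compact resolvent and finite-dimensional generalized eigenspaces $E_\lambda$ of smooth fields. We claim that

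$$\mathrm{sdim}\,E_\lambda=\dim\ker(A_\Sigma-\lambda)\qquad\text{for every }\lambda, \tag{7}$$

where $A_\Sigma$ is the same operator on $\Sigma$.

The argument is a pairing of McKean-Singer type [10]. Decompose $E_\lambda$ by $J$-charge. At nonzero charge $Q$ is an odd invertible map, so these subspaces have superdimension zero. At zero charge the superdimension equals that of the $Q$-cohomology.

The spectral projection onto $E_\lambda$ commutes with $Q$. It splits the complex of (R2) into a part where $A-\lambda$ is nilpotent and a part where it is invertible. By (R1), $A$ acts on the cohomology as $A_\Sigma$, which is self-adjoint. The cohomology of the first part is therefore $\ker(A_\Sigma-\lambda)$, and this is purely bosonic. That proves (7).

Define $\ln\mathrm{sdet}'A=-\zeta'(0)$, where $\zeta(s)=\sum_{\lambda\ne0}(\mathrm{sdim}\,E_\lambda)\lambda^{-s}$. Let $A^{-1}$ be zero on $E_0$ and the inverse of $A$ on the spectral complement. Then (7), and the same splitting at $\lambda=0$, give

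$$\mathrm{sdet}'A={\det}'A_\Sigma,\qquad rA^{-1}T=A_\Sigma^{-1}rT\quad(T\text{ closed}). \tag{8}$$

We can check (7) against (4). The superdimensions of the spaces of harmonics have generating function $(1-t^2)/(1-t)^n$. For $n=3$ they are $2l+1$, as on $S^2$. For $n=2$ they are $1,2,2,\dots$, which counts a zero-mode and the left- and right-movers. For $n=1$ they are $1,1,0,0,\dots$, so only the constant contributes on $\mathbb{RP}^{2m|2m}$.

Now consider the propagator. The equation $\Delta f=1$ has no solution, because $\mathrm{Vol}\,W\neq0$. Together with (c), this shows that $E_0$ for $\Delta$ consists of the constants. The kernel $G$ of $\Delta^{-1}$ is symmetric and closed, and satisfies $\Delta G=\delta-1/\mathrm{Vol}\,W$.

In any chart $\sqrt g\,\Delta=-\partial^2$, whose fundamental solution is $-\frac1{4\pi}\ln z^2$ [3]. So

$$H(z,z')=G(z,z')+\frac1{4\pi}\ln(z-z')^2$$

is smooth, by elliptic regularity for $\partial^2+\partial'^2$. For $z'\in\Sigma$, the function $G$ is closed in $z$ alone. By (R1), $rG$ then obeys the worldsheet Green equation away from the diagonal. It has the worldsheet singularity and is symmetric, so

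$$rG=G_\Sigma+\text{constant}. \tag{9}$$

The constant drops out by momentum conservation. We take $\langle X^\mu X^\nu\rangle=2\pi\alpha'\eta^{\mu\nu}G$. Normal ordering in a chart replaces $G$ by $H$ in self-contractions.

## 5. Vertex operators

A physical state of momentum $k\neq0$ is a worldsheet Virasoro primary of weights $(1,1)$,

$$V=\;:F(\partial X,\partial\partial X,\dots)\,e^{ik\cdot X}:\,.$$

Suppose first that it is $\Omega$-even. Then the polynomial $F$ is $O(2)$-invariant. By the first fundamental theorem of invariant theory, it is a sum of complete contractions with $\delta^{\alpha\beta}$. Choose such an expression and replace $\delta^{\alpha\beta}$ by $\eta^{ab}$.

This gives a worldvolume scalar of dimension 2, but it need not be primary. For example, the $3\times3$ determinant of $\partial^aX^\mu\partial_aX^\nu$, with $\mu,\nu=1,2,3$, vanishes for $d=2$. For $d>2$ it is nonzero, and it changes under conformal boosts if $k^1\ne0$. We must correct such terms at every level.

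A conformal map $f$ with scale factor $\Lambda$ obeys $(fz-fz')^2=\Lambda(z)\Lambda(z')(z-z')^2$. In the generating function $:\exp(i\int j\cdot X):$, with $\int j=k$, the resulting change of normal ordering adds a term linear in $j$ to the exponent. So all normal-ordered operators of momentum $k$ transform by the substitution

$$X\to X\circ f-\tfrac{i\alpha'}2\,k\ln\Lambda.$$

For a boost with parameter $b$ this is

$$X^b(z)=X(f_bz)+\tfrac{i\alpha'}{2}\,k\ln(1-2b\cdot z+b^2z^2),\qquad f_bz=\frac{z-bz^2}{1-2b\cdot z+b^2z^2}. \tag{10}$$

The chain rule gives $(X^c)^b=X^{b+c}$. At the origin $X$ is unchanged, while $\partial_aX$ shifts by $-i\alpha'kb_a$.

We use this shift to fix the boosts, as one does with the dilatation gauge field in conformal gravity [11]. Choose a spacetime vector $q$ with $q\cdot k=1$, and set

$$y_a=\frac{i}{\alpha'}\,q\cdot\partial_aX(0),\qquad \hat X=X^{b}\big|_{b=-y}.$$

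Under $X\to X^c$ we have $y\to y+c$. Hence $\hat X\to(X^c)^{-y-c}=\hat X$. Define

$$\hat V(0)=\;:F(\partial\hat X,\partial\partial\hat X,\dots)\,e^{ik\cdot X}:\,\Big|_{z=0}, \tag{11}$$

and define $\hat V(z)$ by translation. This is a local polynomial operator, since each Taylor coefficient of (10) is polynomial in $b$. The first two substitutions are

$$\partial_a\hat X=\partial_aX-k\,(q\cdot\partial_aX),$$

$$\partial_a\partial_b\hat X=\partial_a\partial_bX-2y_a\partial_bX-2y_b\partial_aX+2\eta_{ab}\,y^c\partial_cX+i\alpha'k\,(\eta_{ab}y^2-2y_ay_b).$$

The substitution preserves the number of derivatives and commutes with $OSp(d|d-2)$. So $\hat V$ is a boost-invariant scalar of dimension 2. The coordinate measure transforms by $\Lambda^2$, and therefore $d^{d|d-2}z\,\hat V$ is independent of the chart. It is defined on every worldvolume of section 2.

Let $r\hat V$ be the operator obtained by restricting all indices to the sheet. Equivalently, evaluate the polynomial on fields $X$ that depend only on $\sigma$. For these fields $y$ points along the sheet, so the boost $f_{-y}$ commutes with $Q$. Thus $\hat X$ is closed, although it does depend on the normal coordinates. Its restriction to the sheet is the two-dimensional boost of $X$. By (R1), the contractions in (11) equal their two-dimensional values. Since $V$ is invariant under two-dimensional boosts,

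$$r\hat V=V. \tag{12}$$

Now let $V$ be $\Omega$-odd. No worldvolume scalar reduces to it. Indeed, rotation by $\pi$ in the plane of one sheet direction and one bosonic normal direction belongs to $SO(d)$. On fields depending only on $\sigma$ it acts as $\Omega$. So the reduction of any scalar is $\Omega$-even. Adding null states does not help, since $\Omega$ preserves the null space. The physical states represented by scalars are thus exactly those of the unoriented closed string.

However, $\epsilon_{\alpha\beta}V$ is an $O(2)$-covariant tensor, so it too can be written using only $\delta^{\alpha\beta}$. Applying (11) and antisymmetrizing gives a primary 2-form $\hat V_{ab}$, with $r\hat V_{ab}=\epsilon_{\alpha\beta}V$. For oriented $\Sigma$, (R2) provides a 2-form $\omega$ with $Q\omega=0$ that restricts to the area form. For odd states we use the density

$$\hat V=\tfrac12\sqrt g\,\omega^{ab}\hat V_{ab},$$

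which again satisfies (12).

## 6. Ghosts

The traceless variation of the metric under a reparametrization, and its adjoint, are

$$(Pc)_{ab}=\nabla_ac_b+\nabla_bc_a-g_{ab}\nabla\cdot c,\qquad (P^\dagger h)_b=-\nabla^ah_{ab}.$$

We use the bilinear forms $\int\sqrt g\,c^ac_a$ and $\langle h,h\rangle=\frac12\int\sqrt g\,h^{ab}h_{ab}$.

The difficulty noted in [3] is that an unconstrained antighost $b^{ab}$ imposes $Pc=0$. For $d>2$ this has only a finite-dimensional space of solutions. But for $d>2$ a general metric cannot be brought to conformal gauge. We therefore include only those that can: the reparametrizations and Weyl rescalings of the family $g(\tau)$. The antighost is tangent to this space. Apart from moduli directions it has the form $b=P\bar c$, and the covariant action $\langle b,Pc\rangle$ has kinetic operator

$$(P^\dagger Pc)_b=-\nabla^2c_b-\nabla^a\nabla_bc_a+\nabla_b\nabla\cdot c=-\nabla^2c_b-R_{ba}c^a. \tag{13}$$

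The gradient terms cancel because the supertrace of the metric is 2. In flat space the operator is $-\partial^2$, so $c$ has a full set of oscillators.

Let $\mu_i$ be the traceless part of $\partial g/\partial\tau^i$, and put

$$\mu_i^\perp=\mu_i-P(P^\dagger P)^{-1}P^\dagger\mu_i.$$

Leaving out ghost zero-modes, a variation of the metric is a sum of a Weyl rescaling, a term $Pc$, and a term $\delta\tau^i\mu_i^\perp$. These are mutually orthogonal. We define the measure by the corresponding Jacobian at $g(\tau)$, times the Gaussian integral over the $D$ fields $X$:

$$d\mathcal M_W=\prod_id\tau^i\;\big(\det\langle\mu_i^\perp,\mu_j^\perp\rangle\big)^{1/2}\,\big(\mathrm{sdet}'P^\dagger P\big)^{1/2}\left(\frac{\mathrm{sdet}'\Delta}{\mathrm{Vol}\,W}\right)^{-D/2}. \tag{14}$$

For $d=2$ this is the Polyakov measure [12], up to the usual normalization constants.

Each factor of (14) equals its $d=2$ value. For the two superdeterminants this follows from (8) and (13), and for the volume from (R3). The $\mu_i$ are closed because $Q$ does not depend on $\tau$. By (R1) and (8), $r\mu_i^\perp$ is the corresponding projection on $\Sigma$. Then (R1) and (R3) show that $\langle\mu_i^\perp,\mu_j^\perp\rangle$ is the worldsheet inner product. Thus

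$$d\mathcal M_W=d\mathcal M_\Sigma.$$

A rescaling $g\to e^{2\varphi}g$ with $Q\varphi=0$ preserves conditions (a) to (c). The worldsheet conformal anomaly [12] can therefore be rewritten on $W$ using (R1) and (R3). The measure, divided by the volume of the conformal automorphism group $\mathrm{Aut}\,\Sigma$, changes by

$$\exp\left[\frac{D-26}{24\pi}\int_W\sqrt g\,\big(\nabla^a\varphi\nabla_a\varphi+R\varphi\big)\right].$$

So invariance under these rescalings requires $D=26$, for every $d$.

By (7), the ghost zero-modes have superdimension $\dim\mathrm{Aut}\,\Sigma$. The surplus consists of equal numbers of bosons and fermions. We omit it, just as the residual $OSp(d-1|d-2)$ is omitted from the tree amplitudes of [3].

## 7. Amplitudes

Let $\chi$ be a smooth closed function on $W^N$ that vanishes near collisions of the points. On the sphere it can be a function of cross ratios, which preserves the whole conformal group. On any $W$ it can be a product of smoothed step functions of the geodesic distances. Every smooth worldsheet cutoff is the restriction of some $\chi$, by the extension in (R2) with small enough charts.

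For trees we use the three-point factor of [3,5]. With $z_1,z_2,z_3$ fixed on $\Sigma$,

$$A_N=z_{12}^2z_{23}^2z_{31}^2\int\prod_{i=4}^Nd^{d|d-2}z_i\;\chi\,\Big\langle\prod_{i=1}^N\hat V_i(z_i)\Big\rangle. \tag{15}$$

For even states and a conformally invariant cutoff, this integrand is $OSp(d+2|d-2)$ covariant, so the three points can be placed anywhere. For all other topologies,

$$dA_N=\frac{d\mathcal M_W}{\mathrm{Vol}(\mathrm{Aut}\,\Sigma)}\int_{W^N}\prod_{i=1}^Nd^{d|d-2}z_i\;\chi\,\Big\langle\prod_{i=1}^N\hat V_i(z_i)\Big\rangle. \tag{16}$$

*For all physical states of nonzero momentum, (15) and (16) equal the closed-string expressions with vertex operators $V_i$ and cutoff $r\chi$.*

To prove this, note first that the correlator is a closed density away from collisions. This holds because $G$ and $\omega$ are closed and the vertex operators are conformally covariant. By (R3), the integrals then depend only on the restriction of the correlator to $\Sigma^N$.

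Evaluate that restriction in standard charts, at first leaving all worldvolume indices uncontracted. Wick's theorem gives a closed tensor built from derivatives and exponentials of $G$ and $H$. By (R1), its contractions on $\Sigma^N$ may be taken over sheet indices only. This replaces each $\hat V_i$ by $r\hat V_i$, which is $V_i$ by (12).

The remaining components involve only sheet derivatives of $rG$ and $rH$. By (9) these are the worldsheet contractions. Finally, the measure in (16) is the worldsheet measure by section 6. This completes the proof.

It follows that the amplitudes do not depend on $q$, on $\omega$, or on how $F$ was written as a sum of contractions. For $D=26$ they do not depend on the choice of $W$ either. The proof also shows that any scalar primary of dimension 2 with $r\hat V=0$ decouples at every genus. So the additional operators that exist only for $d>2$ give no new states.

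No interchange of divergent integrals was needed. The two sides agree for every cutoff and every $\tau$, so any common prescription for removing the cutoff and integrating over moduli gives the same answer. The usual tachyon divergences of the bosonic string are present on both sides.

## 8. Superstring trees

Spinors of $OSp(d|d-2)$ have infinitely many components [13]. NS-NS vertex operators contain only bilinears, however, and these can be defined by Feynman rules, as in dimensional regularization.

Introduce the Clifford algebra $\gamma(u)\gamma(v)+\gamma(v)\gamma(u)=2u\cdot v$, where the components of $u$ and $v$ have the statistics of their indices. The trace of a product is the usual signed sum over pairings, with $\mathrm{tr}\,1=2$. It is cyclic and $OSp$-invariant. It is also unchanged by the operation $\Gamma\to\Gamma^c$ that reverses products and sends $\gamma\to-\gamma$.

The bilinear $B^{\mu\nu}(z,z';\Gamma)$ stands for $\bar\psi^\mu(z)\Gamma\psi^\nu(z')$. It obeys the Majorana rule

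$$B^{\mu\nu}(z,z';\Gamma)=B^{\nu\mu}(z',z;\Gamma^c).$$

Correlators are sums over Wick pairings. Each closed loop, oriented using this rule, contributes its spacetime metrics times

$$-\mathrm{tr}(\Gamma_1S\,\Gamma_2S\cdots),\qquad S(z)=\frac{\gamma(z)}{z^2}. \tag{17}$$

The orientation is immaterial because $S(z)^c=S(-z)$. For sheet positions and sheet indices, these are the correlators of the worldsheet Majorana fermions.

Write $z$ and $b$ for $\gamma(z)$ and $\gamma(b)$ inside Clifford products. Then $f_bz=z(1-bz)^{-1}=(1-zb)^{-1}z$. Using one form for each point gives

$$S(f_bz_1-f_bz_2)=(1-bz_1)\,S(z_{12})\,(1-z_2b).$$

So every loop (17) is invariant under

$$B^b(z,z';\Gamma)=B\big(f_bz,\,f_bz';\,(1-zb)^{-1}\,\Gamma\,(1-bz')^{-1}\big). \tag{18}$$

The identity $(1-c\,f_bz)(1-bz)=1-(b+c)z$ and its reverse give $(B^c)^b=B^{b+c}$. Translation, rotation and scale covariance are manifest, with $B$ of dimension 1.

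A GSO-projected NS-NS state has a matter primary $U$ of dimension 1 in picture $(-1,-1)$, and a matter primary $V$ of dimension 2 in picture $(0,0)$ [14]. Both contain an even total number of fermions. They are therefore $e^{ik\cdot X}$ times polynomials in derivatives of $X$ and of $B$ at $z=z'$, with $\Gamma=1,\gamma_\alpha,\gamma_{[\alpha}\gamma_{\beta]}$.

For even states, averaging the polynomial over $O(2)$ makes it a sum of $\delta$-contractions. For odd states we first multiply by $\epsilon_{\alpha\beta}$, as in section 5. Now extend the indices, and substitute $X^{b}$ for $X$ and $B^{b}$ for $B$, with $b=-y$. The group law makes the resulting operators $\hat U$ and $\hat V$ primary, exactly as for (11).

For $b$ along the sheet, (18) commutes with $Q$ and restricts to the worldsheet boost. The proof of (12) then gives $r\hat U=U$ and $r\hat V=V$. For example, a symmetric transverse polarization $e_{\mu\nu}$ gives, up to normalization,

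$$\hat U=\;:e_{\mu\nu}B^{\mu\nu}(z,z;1)\,e^{ik\cdot X}:\,,\qquad \hat V=\;:e_{\mu\nu}\Pi^{a\mu}\Pi_a^\nu\,e^{ik\cdot X}:\,,$$

$$\Pi_a^\mu=i\partial_aX^\mu+\tfrac12\alpha'k_\rho B^{\rho\mu}(z,z;\gamma_a).$$

Including the superghost factor $1/z_{12}^2$, the amplitude is

$$A_N=z_{23}^2z_{31}^2\int\prod_{i=4}^Nd^{d|d-2}z_i\;\chi\,\Big\langle\hat U_1\hat U_2\prod_{i=3}^N\hat V_i\Big\rangle. \tag{19}$$

With open indices the loops (17) are closed tensors, whose sheet components are the worldsheet loops. The proof in section 7 therefore applies, and (19) equals the type II amplitude for any number of NS-NS states of any mass.

## 9. Conclusions

The worldvolume with zeroth-quantized ghosts reproduces the perturbative closed bosonic string at all mass levels and all genera, and the NS-NS trees of the superstring. Its first-quantized ghosts can be taken covariant. Worldsheet parity becomes a continuous rotation, so the fully covariant sector is the unoriented string. The Kalb-Ramond field and the other odd states require a background 2-form on the worldvolume.

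Some ingredients remain prescriptions. We integrate only over the moduli of $\Sigma$, and we omit the paired ghost zero-modes. We have shown Weyl invariance of the loop measure only for $Q$-invariant rescalings. Physical states are selected by imposing the higher Virasoro conditions on $r\hat V$. A derivation from the constraints of [2] would have to account for these choices. We have not treated Ramond states or superstring loops.
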